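# Large-Data Dynamics of Self-Gravitating Hyperelastic Balls: Weak Solutions, Self-Similar Expansion, and Rigidity of Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial motions of a three-dimensional self-gravitating hyperelastic ball with traction-free boundary, for a class of genuinely nonlinear strain energies of degree $-1$. For every mass and all finite-energy data, we construct a weak solution that exists forever or until a positive mass collapses to the origin. The equations hold across the center and the free boundary, without defect measures, and the Jacobian is positive almost everywhere. We identify the sharp critical mass for collapse. On an interval of supercritical masses, whose length grows with the stiffness of the material, we then describe the final states of weak solutions of any size. Every global solution whose energy tends to zero converges to one and the same self-similar expansion. Every bound state can be made to do so by adding a homologous velocity. Every collapse that dissipates finite energy is asymptotically self-similar, and every collapse that conserves energy is exactly separable.

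## 1. Introduction

An isolated elastic body that moves under its own gravity obeys

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho\mathbf u)=0,\\
\partial_t(\rho\mathbf u)+\operatorname{div}(\rho\mathbf u\otimes\mathbf u)=\operatorname{div}\mathsf T-G\rho\nabla\Phi,\\
\Delta\Phi=4\pi\rho,\qquad \Phi\to0\ \text{ as }|x|\to\infty,\\
\mathsf T\mathbf n=0\quad\text{on the boundary of the body.}
\end{cases}\tag{1.1}
$$

Here $\rho$ is the density, $\mathbf u$ the velocity, $\mathsf T$ the Cauchy stress, and $\mathbf n$ the unit normal.

When the elastic and gravitational energies scale alike, Jang and Leslie [11] found separable solutions of (1.1), some expanding and some collapsing. In [12] they proved that the expansion at rate $t^{2/3}$ is stable under small, smooth, radial perturbations of zero energy. Three questions lie beyond this perturbative theory. Does the motion exist for large data, when shocks are expected? Do separable solutions describe general motions, or only nearby ones? Which motions collapse? This paper addresses these questions in radial symmetry.

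We first specify the material, then define weak solutions, and finally state the results and compare them with earlier work.

### 1.1. Dynamics and constitutive assumptions

**1.1.1. Lagrangian formulation.** The reference body is the unit ball with constant density $\bar\rho$, and the flow map is $x=\phi(t,R)X/R$, where $R=|X|$. As in [11, 12], the strain energy $W$ is objective, isotropic, and homogeneous of degree $-1$, with $W(I)=\bar\rho^{1/3}$. Radial motions involve only
$$g(y)=\bar\rho^{-1/3}W(\operatorname{diag}(y,1,1)),\qquad g(1)=1,\quad g'(1)=-\tfrac13 .$$
Set
$$\ell=\log R,\qquad y=\frac{\phi_\ell}{\phi},\qquad U=\frac{R^4}{\phi},\qquad v=\Big(\frac\phi R\Big)^{1/2}\phi_t,\qquad M=\frac{4\pi}{3}G\bar\rho^{2/3}.$$
We call $M$ the mass parameter. After a change in the unit of time, the radial equation derived in [11] reads
$$R^3\phi\,\phi_{tt}=\big(Ug'(y)\big)_\ell+U\big(g(y)-MR^2\big),\qquad g'(y)\big|_{R=1}=0.\tag{1.2}$$

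**1.1.2. The material.** Large data require hypotheses at all strains. We assume that $g$ is smooth and positive on $(0,\infty)$ and satisfies the following.

* **(G1)** $g'''<0$, and $\beta:=\lim_{y\to\infty}g''(y)>0$.
* **(G2)** For some $\alpha\ge2$, the function $y^\alpha g$ has a positive limit as $y\to0$, and $(y\partial_y)^k(y^\alpha g)\to0$ there for $1\le k\le4$. For $y\ge1$, the functions $yg'''$ and $y^2g''''$ are bounded.

Condition (G1) expresses hyperbolicity and genuine nonlinearity. The number $\beta=\inf g''$ measures stiffness. One example is a suitable multiple of the polyconvex energy $|\operatorname{cof}F|^7(\det F)^{-5}$, for which $g=3^{-7/2}(1+2y^2)^{7/2}y^{-5}$. Another is the family
$$g(y)=y^{-1/3}+\tfrac\beta2\,(y-1/y)^2,\qquad\beta>0.\tag{1.3}$$

### 1.2. Energy, weak solutions, and profiles

Unless limits are shown, integrals in $\ell$ run over $(-\infty,0)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2=L^2((0,1),R^2dR)$. The energy is $E=K+V$, where
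$$K=\tfrac12\|\phi_t\|^2=\tfrac12\int Uv^2\,d\ell,\qquad V=V_{\rm el}-MV_{\rm gr},$$
$$V_{\rm el}=\int Ug(y)\,d\ell,\qquad V_{\rm gr}=\int R^2U\,d\ell .$$
A *configuration* is a positive, locally absolutely continuous function $\phi$ on $(0,1]$ with $y>0$ a.e. and $V_{\rm el}<\infty$. A central cavity, $\phi(0^+)>0$, is allowed. *Finite-energy data* consist of a configuration $\phi_0$ and a velocity $\phi_1\in L^2$.

**Definition 1.1.** A *weak solution* on $[0,T)$ is a locally Lipschitz curve of configurations in $L^2$ with the following properties.

1. We have $\phi(0)=\phi_0$, the function $V_{\rm el}$ is locally bounded, and $g'(y)\in L^1_{\rm loc}([0,T)\times(0,1])$.
2. Let $\zeta(R,\phi)$ be smooth on $[0,1]\times[0,\infty)$ and independent of $R$ near $R=0$. Then
$$\frac d{dt}\langle\phi_t,\phi\zeta\rangle=\int U\Big[(v^2+g-MR^2)\zeta+(v^2-yg')\phi\zeta_\phi-g'R\zeta_R\Big]d\ell\tag{1.4}$$
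in integrated form, with initial velocity $\phi_1$.
3. The energy agrees a.e. with a nonincreasing function $E(t)$, where $E(0)$ is the energy of the data.

We put $E_\infty=\lim_{t\to T}E(t)$. The solution is *global* if $T=\infty$. It *collapses* if $T<\infty$ and $V_{\rm gr}\to\infty$ as $t\to T$.

The choices $\zeta=\zeta(\phi)$ in (1.4) give the momentum equation of (1.1) in distributions on all of $\mathbb R^3$, with $\rho$ and $\mathsf T$ extended by zero. Classical solutions are weak solutions with constant energy.

A *profile* with multiplier $\mu$ is a configuration $\varphi$ for which
$$-Ug'(y)=\int_{-\infty}^{\ell}\big[U(g-MR^2)-\mu R^3\varphi^2\big]\,d\ell'\quad\text{a.e.},\qquad V(\varphi)=\mu\|\varphi\|^2.\tag{1.5}$$
This is the integrated equation for separable solutions $\phi=r(t)\varphi(R)$ with $r^2\ddot r=\mu$. The second condition is the boundary condition at $R=1$.

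### 1.3. Main results, methodology, and related literature

**Theorem 1.2 (Existence).** *For every $M\ge0$ and all finite-energy data, there is a weak solution that is global or collapses. If it collapses, then $\phi(t,R_1)\le C(T-t)^{2/3}$, where $R_1>0$ depends only on $g$ and $M$.*

In the next theorem $r(t)=\|\phi(t)\|$, and limits in time are essential limits. A global solution *scatters* if $\phi_t$ and $\phi/t$ converge in $L^2$ to a common limit of norm $\sqrt{2E_\infty}>0$.

**Theorem 1.3 (Final states).** *There are a critical value $M_c\in(0,\frac53]$ and a number $\delta_0>0$, the latter depending only on $\min\{\beta,1\}$, with the following properties.*

*If $M<M_c$, no weak solution collapses and every global one scatters. If $M=M_c$, there is a collapsing solution.*

*Let $M_c<M<M_1:=M_c+\delta_0\beta$. There is exactly one profile $\varphi$ with $\|\varphi\|=1$ and multiplier $\mu\le0$. It is classical, and $\mu<0$. Put $\nu_*=\sqrt{-2\mu}$ and $y_*=\varphi_\ell/\varphi$. Every weak solution satisfies the following.*

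1. *If it is global and $E_\infty>0$, it scatters.*
2. *If it is global and $E_\infty=0$, then $r\sim(\frac32\nu_*t)^{2/3}$ and*
$$\sup_R\Big|\frac\phi r-\varphi\Big|+r\int U(y-y_*)^2d\ell+r\|\phi_t-\dot r\varphi\|^2\longrightarrow0.\tag{1.6}$$
3. *If it is global and $E_\infty<0$, then $\limsup r\le\mu/E_\infty$. If $E_\infty$ is also finite, then $t^{-1}\int_0^tK\to|E_\infty|$.*
4. *If it collapses, the whole body shrinks to the origin. If also $E_\infty>-\infty$, then $r\sim(\frac32\nu_*(T-t))^{2/3}$ and (1.6) holds.*
5. *If it collapses and $E$ is constant, then $\phi(t)=r(t)\varphi$ for every $t\in[0,T)$.*

Statement 2 is the large-data counterpart of the theorem of [12]. Statement 5 shows that, in this mass range, no non-separable radial perturbation of a separable collapse reaches the origin as a classical solution.

Shocks dissipate energy, so the zero-energy condition of [12] becomes a condition on $E_\infty$. It can still be met by adjusting one parameter.

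**Theorem 1.4 (Escape threshold).** *Let $M_c<M<M_1$, and let $(\phi_0,\phi_1)$ be any finite-energy data with $E<0$. For some $\lambda\in\mathbb R$, the data $(\phi_0,\phi_1+\lambda\phi_0)$ generate a global weak solution with $E_\infty=0$. This solution satisfies (1.6).*

**Remark 1.5.** For the family (1.3) with large $\beta$, the interval $(M_c,M_1)$ has length comparable to $g''(1)$, as does the range of multipliers allowed in [12]. Unlike [12], we obtain neither smoothness nor a rate of convergence. We do not prove uniqueness of weak solutions, and we do not decide whether $E_\infty=-\infty$ occurs. For $M\ge M_1$ only Theorem 1.2 applies.

Global existence in nonlinear elastodynamics is among the open problems of Ball [2], and Andersson, Oliynyk, and Schmidt [1] raise it for finite bodies. Large-data weak solutions are known in one dimension, by work of DiPerna [8], Lin [14], and Shearer [22]. In three dimensions, Demoulini, Stuart, and Tzavaras [7] constructed measure-valued solutions for polyconvex energies. For radial motions, Miroshnikov and Tzavaras [18] gave an approximation scheme that preserves positivity of the Jacobian, and Pericak-Spector and Spector [20] found cavitating solutions. We know of no earlier existence theorem for distributional solutions with arbitrary data on a solid nonlinearly elastic ball, even when $G=0$. Separable elastic motions were also constructed by Sideris [23] and Calogero [3].

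For gases, radial finite-energy solutions are due to Chen and Perepelitsa [5]. With gravity they were obtained in [4, 6], under a restriction on the mass in the critical case. The stability of expanding Goldreich–Weber stars was proved in [9, 10], again perturbatively. The rigidity in statement 5 resembles Merle's theorem on minimal-mass blowup [17], but it holds on an interval of supercritical masses.

We prove Theorem 1.2 by compensated compactness [19, 24], using half-plane entropies in the manner of Serre [21]. The main difficulty is concentration: the hoop stress is as large as the energy density, and the radial Piola stress is larger. Proposition 2.1 provides one entropy whose production controls both, with a weight mild enough to be useful at a cavity. In compression it acts like the odd entropy of Lions, Perthame, and Tadmor [15]. In tension it acts like the multiplier of Zhang and Zheng [25] for the variational wave equation.

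Theorem 1.3 uses McGehee's variables from celestial mechanics [16] and the fact that $V$ is convex as a function of $1/\phi$. The corresponding quadratic remainder already appears in the energy expansion of [12]. Here convexity yields a variational inequality that passes to weak limits.

Section 2 contains preliminaries, Section 3 proves existence, and Section 4 treats final states. The entropies are constructed in the Appendix.

## 2. Preliminaries

### 2.1. Entropies

Let $y_0$ be the zero of $g'$, so that $1<y_0\le1+1/(3\beta)$. Define
$$c=\sqrt{g''},\qquad\xi=\int_y^{y_0}c\,dy',\qquad P=-g',\qquad\kappa=\frac{c_\xi}{c},\qquad N=g+(4-y)g'.$$
The variable $\xi$ ranges over $\mathbb R$ and is positive in compression. We have $P_\xi=c\ge\sqrt\beta$. Conditions (G1) and (G2) give
$$0<\kappa\lesssim(1+|\xi|)^{-1},\qquad|\kappa_\xi|\lesssim(1+|\xi|)^{-2},\qquad\int_{-\infty}^0\kappa\,d\xi<\infty,$$
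$$g\approx1+\xi^2,\qquad c+y^2+|yg'|\lesssim g,\qquad|g'|\lesssim c|\xi|.\tag{2.1}$$
Moreover, $c/\xi^{d-1}$ has a positive limit as $\xi\to+\infty$, where $d=2+2/\alpha\in(2,3]$. We write $Z=1+|v|+|\xi|$.

An *entropy pair* is a solution $(\eta,q)(v,\xi)$ of
$$q_v=c\eta_\xi,\qquad q_\xi=c\eta_v .$$
It is *moderate* if $|\eta|\lesssim Z^2$, $|\eta_v|+|\eta_\xi|\lesssim Z$, and $|\eta_{vv}|+|\eta_{v\xi}|\lesssim1$. The pairs $(v,P)$ and $(\frac12v^2+g,vP)$ are moderate. To each pair we attach the source
$$S_\eta=\eta_v\big(\tfrac12v^2+N-MR^2\big)+\tfrac12(1-3y)(q-vq_v).$$
The next two propositions are proved in the Appendix.

**Proposition 2.1.** *There are $b\in(0,1)$, $m\in(5,4+2b)$, and a moderate pair with $q=\eta_\xi=0$ on $\{\xi=0\}$ such that, for some $C>0$ and all $R\in[0,1]$,*
$$S_\eta+\tfrac14(v\eta+yq)+(m-\tfrac12)q\ \ge\ C^{-1}(Z^2+|g'|)Z^b-C.\tag{2.2}$$

**Proposition 2.2.** *There is a countable family $\mathcal F$ of pairs, each satisfying*
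$$c^{1/2}\big(|\eta|+|\eta_v|+|\eta_\xi|+|\eta_{vv}|+|\eta_{v\xi}|\big)+c^{-1/2}|q|\lesssim1,\tag{2.3}$$
*with the following property. Let a bar denote integration against a probability measure on the $(v,\xi)$ plane with $\overline c<\infty$. If*
$$\overline{\eta_1q_2-\eta_2q_1}=\overline{\eta_1}\,\overline{q_2}-\overline{\eta_2}\,\overline{q_1}\tag{2.4}$$
*for any two pairs in $\mathcal F$, then the measure is a point mass.*

### 2.2. The background solutions

**Lemma 2.3.** *Every configuration satisfies $\sup U\lesssim V_{\rm el}$ and $U\to0$ as $R\to0$. If $V_{\rm el}+\|\phi\|^2\le L$, then*
$$C_L^{-1}R^4\le\phi\le C_L.\tag{2.5}$$
*The two estimates also hold on $-j\le\ell\le0$, uniformly in $j\ge1$. A sequence of configurations with $V_{\rm el}+\|\phi\|^2\le L$ has a subsequence converging locally uniformly on $(0,1]$ to a configuration. Along it, the convergence holds in $L^2$, $V_{\rm gr}$ converges, and $V_{\rm el}$ is lower semicontinuous.*

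*Proof.* We have $U+|U_\ell|=(1+|4-y|)U\lesssim Ug$. This proves the claims about $U$ and the lower bound. The function $f=\phi^{-1/2}$ satisfies $\int_{-1}^0(f_\ell^2+f^{-4})\,d\ell\lesssim L$. Hence $f(\ell)^2\le2f(0)^2+CL|\ell|$ on $[-1,0]$, and the bound on $\int f^{-4}$ keeps $f|_{\ell=0}$ away from zero. Since $\phi$ increases, (2.5) follows. Thus $\log\phi$ is bounded in $H^1_{\rm loc}$. The remaining claims follow from dominated convergence and the convexity of $g$. ∎

Since $g'$ is a diffeomorphism from $(0,\infty)$ onto $\mathbb R$, every profile is smooth on $(0,1]$. It satisfies
$$g''(y)y_\ell=MR^2-\Gamma-N(y),\qquad\Gamma:=-\mu\varphi^3/R.\tag{2.6}$$
Note that $N(1)=0$ and $N'=(4-y)g''$. In particular $N>0$ on $(1,y_1]$ for some $y_1>4$.

Suppose that $\varphi$ is a profile whose ratio $y_*$ stays in a compact subset of $(0,\infty)$, and let $\phi$ be any configuration. Differentiate (1.5), multiply by $\varphi/\phi$, and integrate by parts. The boundary term $Ug'(y_*)$ vanishes at both ends, so
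$$
\begin{aligned}
V(\phi)-\mu\langle\varphi^3,1/\phi\rangle&=\int U\big[g(y)-g(y_*)-g'(y_*)(y-y_*)\big]d\ell\\
&\ge\frac\beta2\int U(y-y_*)^2d\ell .
\end{aligned}\tag{2.7}
$$

**Lemma 2.4.** *For some $M_c\in(0,\frac53]$ there is a classical profile $\varphi_c$ with $\mu=0$ and $\varphi_c(1)=1$. It satisfies $\varphi_c\approx R$, with constants depending only on $\min\{\beta,1\}$. Every configuration satisfies $V_{\rm el}\ge M_cV_{\rm gr}$.*

*Proof.* The planar system $\sigma_\ell=2\sigma$, $g''(Y)Y_\ell=\sigma-N(Y)$ has a saddle at $(0,1)$, with eigenvalues $2$ and $-3$. Its unstable curve is a graph $Y(\sigma)$ with $Y'(0)=1/(5g''(1))>0$. At a first zero of $Y'$ we would have $2\sigma g''Y''=1$, which is impossible. So $Y$ increases. It reaches $y_0$, since otherwise $Y'$ would be bounded below by a positive constant for large $\sigma$.

Define $M_c$ by $Y(M_c)=y_0$, and define $\varphi_c$ by $y_c=Y(M_cR^2)$. The energy inequality is (2.7). Applied to $\phi=R$, it gives $M_c\le\frac53$. Finally, $Y'\le1/(2\beta)$ as long as $Y\le4$, and $1\le y_c\le y_0$. These facts bound $\int(y_c-1)\,d\ell$ as required. ∎

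**Proposition 2.5.** *There is $\delta_0>0$, depending only on $\min\{\beta,1\}$, such that the following holds for $M_c<M<M_c+\delta_0\beta$.*

*(a) Every configuration satisfies $V_{\rm el}+V_{\rm gr}\le C(\|\phi\|^{-1}+\max\{V,0\})$.*

*(b) There is exactly one profile $\varphi$ with $\|\varphi\|=1$ and $\mu\le0$. It is classical, and it is the unique minimizer of $V$ on $\{\|\phi\|=1\}$. The minimum is $\mu<0$.*

*(c) Minimizing sequences converge uniformly to $\varphi$ and satisfy $\int U(y-y_*)^2d\ell\to0$.*

*Proof.* In this proof, the constants in $\lesssim$ and $\approx$ depend only on $\min\{\beta,1\}$. Take $\delta_0\le1$, and fix $R_2\in(0,\frac12]$, with the same dependence, such that $MR_2^2\le\beta$.

*Coercivity.* Put $f=(\varphi_c/\phi)^{1/2}$. Then $V_{\rm gr}\approx\int_0^1f^2R^4dR$, and (2.7) gives
$$\beta\int_0^1f_R^2R^4dR\lesssim V+\delta_0\beta V_{\rm gr}.$$
Suppose that $V\le\delta_0\beta V_{\rm gr}$. We apply Poincaré's inequality on the unit ball of $\mathbb R^5$ and Sobolev's inequality on $[R_2,1]$. For small $\delta_0$ they give $f^2\approx V_{\rm gr}$ on $[R_2,1]$. Since $\phi$ increases,
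$$V_{\rm gr}\approx\|\phi\|^{-1},\qquad\phi\approx\|\phi\|\ \text{ on }[R_2,1].\tag{2.8}$$
This proves (a), the case $V>\delta_0\beta V_{\rm gr}$ being immediate.

*Existence.* By (a) and Lemma 2.3, $V$ has a minimizer $\varphi$ on the unit sphere. The minimum $\mu$ is negative because $V(\varphi_c)<0$. Vary $\|\phi\|V(\phi)$ along $\varphi e^{\epsilon\zeta}$, where $\zeta$ is Lipschitz and $\zeta_\ell$ vanishes outside a set on which $|\ell|+y+1/y$ is bounded. This gives
$$\int U\big[g'\zeta_\ell-(g-MR^2)\zeta\big]d\ell+\mu\langle\varphi^2,\zeta\rangle=0,\tag{2.9}$$
which is equivalent to (1.5).

*Pointwise bounds.* Now let $\varphi$ be any profile with $\|\varphi\|=1$ and $\mu\le0$. Since $\mu=V\ge-\delta_0\beta V_{\rm gr}$, (2.8) gives $|\mu|\lesssim\delta_0\beta$. Thus $\Gamma\le\frac23\beta$ at $R=1$ if $\delta_0$ is small.

Convexity gives $N\le1-3P$, and $\Gamma_\ell=(3y-1)\Gamma\ge-\Gamma$. By (2.6), the function $R^3(P-\frac13-\frac12\Gamma)$ is therefore nonincreasing. If it were positive somewhere, $R^3P$ would be bounded below by a positive constant near $R=0$. Then
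$$(\log UP)_\ell\le\frac{g+\Gamma}{P}\le C\big(R^{3/(\alpha+1)}+R^2\big),$$
so $UP$ could not tend to zero at the center. This contradicts (1.5). Hence $P-\frac13\le\frac12\Gamma$, and so $y\ge1-\Gamma/(2\beta)$. It follows that $\Gamma_\ell\ge\Gamma$ wherever $\Gamma\le\frac23\beta$. Therefore $\Gamma\le\frac23\beta R$ and $y\ge1-R/3$.

Next put $p=y-MR^2/(2\beta)$. Where $1<y\le y_1$, we have $p_\ell\le-N/g''<0$. Suppose that $p>1$ at some $R\le R_2$. As $\ell$ decreases, $p$ then grows at a definite rate whenever $y\le y_1$. Thus $\liminf_{R\to0}y\ge y_1>4$, which contradicts $U\to0$. So $y\le1+MR^2/(2\beta)$ on $(0,R_2]$.

Together with (2.8), these bounds give $\varphi\approx R$. Then $\Gamma$, $y-1$, and $y_\ell$ are $O(R^2)$. Hence $\varphi''=O(R)$, and $\varphi$ is classical.

*Uniqueness.* Let $\varphi_1,\varphi_2$ be two such profiles with $\mu_2\le\mu_1$, and put $\zeta=\log(\varphi_2/\varphi_1)$. We have $|\zeta|\lesssim1$ and $\langle\varphi_1^2,e^{2\zeta}-1\rangle=0$. By (2.7),
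$$\beta\int_0^1\zeta_R^2R^4dR\lesssim|\mu_1|\,\big\langle\varphi_1^2,\ e^{-\zeta}+\tfrac12e^{2\zeta}-\tfrac32\big\rangle\lesssim\delta_0\beta\int_0^1\zeta^2R^4dR.$$
The function $\zeta$ has mean zero for a weight comparable to $R^4$. Poincaré's inequality gives $\zeta=0$ when $\delta_0$ is small. This proves (b).

Finally, minimizing sequences converge to $\varphi$ by Lemma 2.3. The convergence is uniform because configurations increase and $\varphi(0)=0$. The last claim follows from (2.7). ∎

### 2.3. Approximate solutions

Put $h=\log\phi$ and $a=R^{1/2}\phi^{-3/2}$, so that $y=h_\ell$. On the interval $-j<\ell<0$ we solve
$$
\begin{cases}
h_t=\chi av+\varepsilon h_{\ell\ell},\\
v_t=\chi a\big[g'(y)_\ell+\frac12v^2+N(y)-MR^2\big]+\varepsilon v_{\ell\ell},\\
y=y_0,\quad v_\ell=0\qquad\text{at }\ell=-j,\ 0.
\end{cases}\tag{2.10}
$$
For $\chi=1$ and $\varepsilon=0$, the two equations are (1.2). The cutoff depends only on time:
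$$\chi(t)=\chi_0(\mathcal M(t)/A),\qquad\mathcal M=\max\{\|h-y_0\ell\|_\infty,\|v\|_\infty,\|\xi\|_\infty\}.$$
Here $0\le\chi_0\le1$ is smooth, equal to $1$ on $[0,1]$, and zero on $[2,\infty)$.

Adjoining $y_t=\chi(av)_\ell+\varepsilon y_{\ell\ell}$ gives a semilinear heat system for $(h,y,v)$. It is locally well posed in $H^1$, on the open set where $\min y>0$. When $\mathcal M>2A$, only the heat flow acts, and $\mathcal M$ cannot increase. Thus $\mathcal M$ stays bounded. Since first derivatives enter linearly, solutions are global, lie in $L^2_{\rm loc}H^2$, and depend continuously on the data.

Let $\Omega(\ell,h)$ be a weight with partial derivatives $\Omega_\ell$ and $\Omega_h$, and let $(\eta,q)$ be moderate. Using $a_\ell=\frac12(1-3y)a$, the chain rule gives
$$
\begin{aligned}
&\partial_t(\Omega\eta)+\partial_\ell(\chi a\Omega q-\varepsilon\Omega\eta_\ell)\\
&\qquad=\chi a\big[\Omega S_\eta+\Omega_h(v\eta+yq)+\Omega_\ell q\big]-\varepsilon\Omega D_\eta+\mathcal R,
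\end{aligned}\tag{2.11}
$$
where $D=v_\ell^2+\xi_\ell^2$ and
$$D_\eta=\eta_{vv}D+2\eta_{v\xi}v_\ell\xi_\ell,\qquad\mathcal R=\varepsilon\Omega_hy_\ell\eta-\varepsilon(\Omega_\ell+y\Omega_h)\eta_\ell .$$
Thus $|D_\eta|\lesssim D$ and $|\mathcal R|\lesssim\varepsilon(|\Omega_\ell|+|\Omega_h|)Z^2\sqrt D$. If $q=\eta_\xi=0$ on $\{\xi=0\}$, the flux in (2.11) vanishes at both endpoints.

For approximate solutions, all integrals run over $(-j,0)$ and $K=\frac12\int Uv^2d\ell$. Let $Q=K+V_{\rm el}+\|\phi\|^2$, and let $T_j$ be the first time at which $Q\ge j$ or $t=j$.

Take $\Omega=U$ and $\eta=\frac12v^2+g$. The bracket in (2.11) becomes $-MR^2Uv$. Since $U_t=-\chi aUv-\varepsilon Uy_\ell$, we obtain
$$\Big|\dot E+\varepsilon\int UD\,d\ell\Big|\lesssim\varepsilon Q\int Z^2\sqrt D\,d\ell.\tag{2.12}$$
For $t\le T_j$, Lemma 2.3 and interpolation give
$$\|Z\|_\infty^2\le C(j)\Big(1+\int D\,d\ell\Big)^{1/2},\qquad\int Z^2\sqrt D\,d\ell\le C(j)\Big(1+\int D\,d\ell\Big)^{3/4}.$$
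On $[0,T_j]$, it follows for $\varepsilon\le1$ that $\varepsilon\iint D\le C(j)$ and $\varepsilon\iint Z^2\sqrt D\le C(j)\varepsilon^{1/4}$. We can therefore choose first $\varepsilon=\varepsilon_j\le1/j$ and then $A=A_j$, independently of the data, so that
$$C_j^2\,\varepsilon_j\int_0^{T_j}\!\!\int Z^2\sqrt D\,d\ell\,dt\le\frac1j,\qquad\big|\{t\le T_j:\chi(t)\ne1\}\big|\le\frac1j.\tag{2.13}$$
Here $C_j\ge j$ is the constant in (2.5) with $L=j$. We mark the resulting solutions with a superscript $j$, which we often omit.

We say that their data *approximate* $(\phi_0,\phi_1)$ if, at $t=0$, we have $\phi^j\to\phi_0$ locally uniformly on $(0,1]$, $V_{\rm el}(\phi^j)\to V_{\rm el}(\phi_0)$, and $(R/\phi^j)^{1/2}v^j\to\phi_1$ in $L^2$ after extension by zero. Such data exist: truncate $y$ above and below, set $y=y_0$ and $v=0$ near the endpoints, and mollify.

## 3. Existence of weak solutions

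Theorem 1.2 is contained in the following statement, which we will use again for Theorem 1.4.

**Proposition 3.1.** *Suppose that the data of a sequence of approximate solutions, with $j\to\infty$, approximate $(\phi_0,\phi_1)$. A subsequence converges to a weak solution on $[0,T)$ with the properties in Theorem 1.2. Moreover $E^j\to E$ a.e. on $(0,T)$, and for each $T'<T$,*
$$E^j(t')\le E^j(t)+o(1)\quad\text{uniformly for }0\le t\le t'\le T'.\tag{3.1}$$

The rest of this section proves the proposition.

### 3.1. The lifespan

By (2.12) and (2.13), inequality (3.1) holds on $[0,T_j]$. Choose $R_1\in(0,\frac12]$ with $MR_1^2\le\frac12\min g$, and put
$$Y^j=C_0+M\int_{\log R_1}^0R^2U\,d\ell,\qquad C_0=2+\sup_j|E^j(0)|.$$
For large $j$ we have $K+V_{\rm el}\le2Y^j$ on $[0,T_j]$. Since $a\lesssim U^{3/2}$ for $R\ge R_1$,
$$|\dot Y^j|\le C(Y^j)^{5/2},\qquad\frac d{dt}\|\phi\|^2\le2\sqrt{2K}\,\|\phi\|,$$
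up to errors that tend to zero in $L^1(0,T_j)$. A subsequence of the functions $Y^j(\min\{t,T_j\})^{-3/2}$ therefore converges locally uniformly to a Lipschitz function. Let $T\in(0,\infty]$ be its first zero.

Fix $T'<T$. The two inequalities bound $Q$ on $[0,\min\{T',T_j\}]$ by a constant $L$ independent of $j$. Hence $T_j>T'$ for large $j$. From now on, double integrals run over $[0,T']\times(-j,0)$, and constants may depend on $L$ and $T'$. We have (2.5) and
$$\sup_t\int UZ^2d\ell+\varepsilon_j\iint UD\lesssim1.\tag{3.2}$$

### 3.2. Absence of concentration

Apply (2.11) to the pair of Proposition 2.1 with $\Omega=R^{m-1/2}\phi^{1/4}$. Since $m>5$, (2.5) gives $\Omega\lesssim U$ and $a\Omega=R^m\phi^{-5/4}\lesssim U$. We integrate and use (2.13) and (3.2) to obtain
$$\iint\chi R^m(Z^2+|g'|)Z^b\lesssim1.\tag{3.3}$$

Next take the pair $(v,P)$, for which $D_\eta=0$, with $\Omega=R^{7/2}\phi^{1/2}\zeta(R,\phi)$. This gives
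$$
\begin{aligned}
\frac d{dt}\int R^{7/2}\phi^{1/2}v\zeta\,d\ell
={}&\chi\int U\Big[(v^2+g-MR^2)\zeta+(v^2-yg')\phi\zeta_\phi-g'R\zeta_R\Big]d\ell\\
&+\int\mathcal R\,d\ell .
\end{aligned}\tag{3.4}
$$
Choose $\zeta=\phi^{-\delta}$, where $0<\delta\le\frac12$ and $\delta|yg'|\le\frac12g$. The bracket is at least $\frac12\phi^{-\delta}(v^2+g)-C$, because $R^2\phi^{-\delta}\lesssim1$. The differentiated integral is bounded. Hence
$$\iint\chi\,\phi^{-\delta}UZ^2\lesssim1.\tag{3.5}$$

We claim that
$$\lim_{R_*\to0}\ \limsup_{j\to\infty}\iint_{R<R_*}UZ^2=0.\tag{3.6}$$
The times at which $\chi\ne1$ contribute $O(1/j)$. By (3.5), the region $\{\chi=1,\ \phi<\sigma\}$ contributes $O(\sigma^\delta)$. In the remaining region $U\le R^4/\sigma$. Splitting at $Z=BR^{-(m-4)/b}$, we have
$$R^4Z^2\le B^{-b}R^mZ^{2+b}+B^2R^{4-2(m-4)/b}.$$
The last exponent is positive because $m<4+2b$. Using (3.3), we obtain (3.6) by choosing in turn $\sigma$ small, $B$ large, and $R_*$ small.

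Estimate (3.3) also shows that $Z^2$ and $\chi g'$ are uniformly integrable on $\{R\ge R_*\}$.

### 3.3. Strong convergence

Locally, $h$ is bounded in $L^\infty_tH^1_\ell$ and $h_t$ is bounded in $L^2$. Along a subsequence, $\phi^j$ and $a^j$ converge to positive limits, locally uniformly on $[0,T)\times(0,1]$. We may also assume that $(v^j,\xi^j)$ generates a Young measure. By (3.2), it consists of probability measures with $\overline c<\infty$ a.e.

We use two classical results [19, 24]. Murat's lemma concerns a sequence that is bounded in $W^{-1,p}_{\rm loc}$ for some $p>2$. If it is the sum of a sequence bounded in $L^1_{\rm loc}$ and one precompact in $H^{-1}_{\rm loc}$, then it is precompact in $H^{-1}_{\rm loc}$. The div–curl lemma concerns two sequences of planar fields that converge weakly in $L^2_{\rm loc}$ and have divergences precompact in $H^{-1}_{\rm loc}$. Their determinant converges in distributions to the determinant of the limits.

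For $(\eta,q)\in\mathcal F$, identity (2.11) with $\Omega=1$ reads
$$\eta_t+(\chi aq)_\ell=\chi aS_\eta-\varepsilon D_\eta+(\varepsilon\eta_\ell)_\ell .$$
By (2.1) and (2.3), we have $|S_\eta|\lesssim Z^2$, $|\eta|\lesssim1$, and $|q|\lesssim Z$. The first two terms on the right are bounded in $L^1_{\rm loc}$, and $\varepsilon\eta_\ell\to0$ in $L^2_{\rm loc}$. The field $(\eta,\chi aq)$ is bounded in $L^{2+b}_{\rm loc}$ by (3.3). Both lemmas therefore apply.

Since $\chi\to1$ in measure and the products $\eta_1q_2$ are bounded, the Young measure satisfies (2.4) a.e. By Proposition 2.2 it is a point mass. A further subsequence of $(v^j,\xi^j)$ thus converges a.e. to a finite limit.

### 3.4. Passing to the limit

The limit satisfies $y=h_\ell>0$ a.e. and $h_t=av$, that is, $v=(\phi/R)^{1/2}\phi_t$. By Section 3.2 and Vitali's theorem, $Uv^2$, $Ug$, and $Uyg'$ converge in $L^1$ up to the center. Also $\chi Ug'$ converges in $L^1$ on $\{R\ge R_*\}$. So (3.4) passes to the limit and gives (1.4), with the correct initial value.

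Likewise $E^j\to E$ in $L^1(0,T')$, and a.e. along a subsequence. Then (3.1) gives the energy inequality. The remaining bounds in Definition 1.1 follow from (3.2) by lower semicontinuity.

If $T<\infty$, the limit of $Y^j$ is at least $C^{-1}(T-t)^{-2/3}$. Hence $V_{\rm gr}\to\infty$. Since $\phi$ increases in $R$, we also get $\phi(t,R_1)\lesssim(T-t)^{2/3}$. This proves Proposition 3.1 and Theorem 1.2. ∎

## 4. Final states

Let $\phi$ be any weak solution. Taking $\zeta=1$ in (1.4) gives the virial identity
$$\tfrac12\,\frac{d^2}{dt^2}r^2=2K+V=K+E.\tag{4.1}$$
In particular $r\in W^{2,\infty}_{\rm loc}$. Introduce the variables
$$\theta=\phi/r,\qquad ds=r^{-3/2}dt,\qquad\nu=r^{1/2}\dot r .$$
Then $r^{1/2}\phi_t=\nu\theta+\theta_s$, and the two terms are orthogonal. Define the shape energy
$$H=\tfrac12\|\theta_s\|^2+V(\theta)=rE-\tfrac12\nu^2.$$
From (4.1) we obtain
$$\nu_s=\tfrac12\|\theta_s\|^2+rE,\qquad dH=r\,dE-\frac{\dot r}{2r}\|\theta_s\|^2dt,\tag{4.2}$$
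the second as an identity of measures. For $M_c<M<M_1$ we have $H\ge\mu$.

The main step is the following.

**Proposition 4.1.** *Let $M_c<M<M_1$. If $rE\to0$ and $s\to\infty$ as $t\to T$, then $\nu$ converges to $\nu_*$ or to $-\nu_*$, and (1.6) holds.*

We first deduce Theorem 1.3 from it.

*Proof of Theorem 1.3.* The assertions about $\varphi$ are in Proposition 2.5.

*Statement 1.* By (4.1), $r\gtrsim t$ and $\dot r>0$ for large $t$. Then $H$ is nonincreasing, so $H$ and $\|\theta_s\|$ are bounded. Hence $\dot r^2=2E-2H/r\to2E_\infty$. Also $\|\theta_t\|=r^{-3/2}\|\theta_s\|$ is integrable, so $\theta$ converges in $L^2$. Since $\phi_t=\dot r\theta+r^{-1/2}\theta_s$, the solution scatters.

*Statement 2.* Here $E\ge0$, so $r^2$ is convex. If $\dot r\le0$ for all time, then $rE\to0$. Otherwise $\dot r>0$ eventually. In that case (4.2) and $H\ge\mu$ give $\int^\infty r\,|dE|<\infty$, and again
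$$r(t)E(t)\le\int_{[t,\infty)}r\,|dE|\to0.$$
Since $\nu^2\le2(rE-\mu)$ and $(r^{3/2})_t=\frac32\nu$, we have $r\lesssim(1+t)^{2/3}$. Thus $s\to\infty$, and Proposition 4.1 applies. The limit $-\nu_*$ would make $r$ vanish in finite time. So $\nu\to\nu_*$, which gives the stated rate.

*Statement 3.* The bound on $r$ follows from $\mu\le H\le rE$. The quantity $r\dot r=r^{1/2}\nu$ is bounded. Averaging (4.1) in time proves the rest.

*Statement 4.* Proposition 2.5(a) shows that $r\to0$. Since $V(\theta)\le rE(0)$, Lemma 2.3 gives $\phi(t,1)\lesssim r$. As above, $\nu=(\log r)_s$ is bounded, so $s\to\infty$. If $E_\infty$ is finite, then $rE\to0$ and Proposition 4.1 applies. The limit of $\nu$ is $-\nu_*$ because $r\to0$.

*Statement 5.* By the proof of statement 4, $\dot r<0$ near $T$ and $H\to\mu$. Since $dE=0$, (4.2) shows that $H$ is nondecreasing near $T$. But $H\ge\mu$, so $H=\mu$ there. On the whole interval,
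$$|\dot H|\le\frac{|\dot r|}{r}(H-\mu).$$
Grönwall's inequality gives $H\equiv\mu$ on $[0,T)$. Hence $\theta\equiv\varphi$.

*The cases $M\le M_c$.* For $M<M_c$, Lemma 2.4 gives $V\ge(1-M/M_c)V_{\rm el}$, which excludes collapse. Lemma 2.3 gives $V_{\rm el}\gtrsim1/\phi(\frac12)\gtrsim1/r$. Thus $r^2\ddot r=\|\theta_s\|^2+V(\theta)$ has a positive lower bound. For a global solution, $\dot r$ is therefore increasing and eventually positive. So $E_\infty>0$, and the proof of statement 1 applies. For $M=M_c$, the solution $(1-t)\varphi_c$ collapses. ∎

### 4.1. A variational inequality

Call a configuration $\tilde\phi$ a *comparison function* if it is locally Lipschitz on $(0,1]$ and $\tilde\phi(0^+)>0$.

**Lemma 4.2.** *For every weak solution and every comparison function,*
$$\frac d{dt}\langle\phi_t,\phi^2/\tilde\phi\rangle\le2\langle\phi_t^2,\phi/\tilde\phi\rangle+V(\tilde\phi)\quad\text{in distributions.}\tag{4.3}$$

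*Proof.* By mollification, (1.4) holds for $\zeta=\phi/\tilde\phi(\max\{R,R_*\})$. For $R>R_*$, the integrand is
$$\tilde U\big[2v^2+g(y)+g'(y)(\tilde y-y)-MR^2\big]\le\tilde U\big[2v^2+g(\tilde y)-MR^2\big].$$
For $R<R_*$, it is $O(UZ^2)$ on compact time intervals, uniformly in $R_*$. Let $R_*\to0$. ∎

Every configuration $\tilde\phi$ is the pointwise limit of comparison functions $\tilde\phi_n\gtrsim\tilde\phi$ with $V(\tilde\phi_n)\to V(\tilde\phi)$. To see this, keep the value at $R=1$ and put
$$\tilde y_n=\min\{\tilde y,n\}\ \text{ for }\ell>-n,\qquad\tilde y_n=e^{(\ell+n)/\alpha}\ \text{ for }\ell<-n.$$
Dominated convergence applies on $\{\ell>-n\}$. The energy of the inner part is $O(\tilde U|_{\ell=-n})$, which tends to zero.

### 4.2. Proof of Proposition 4.1

The function $\nu$ is bounded. By (4.2), it decreases by at most $o(1)$ on unit intervals of $s$.

Suppose that $s_n\to\infty$ and that $\nu(s_n)$ and $\nu(s_n+1)$ both tend to $\nu_0$. We claim that $\nu_0=\pm\nu_*$. On $[s_n,s_n+1]$, equation (4.2) gives $\int\|\theta_s\|^2ds\to0$ and $\nu\to\nu_0$ uniformly. Also $V(\theta)\le H\to\mu_0:=-\frac12\nu_0^2$.

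By Proposition 2.5(a) and Lemma 2.3, $\theta$ is uniformly bounded on these intervals. Along a subsequence it converges in $L^2$, uniformly in $s$, to a fixed configuration $\theta_0$ with
$$\|\theta_0\|=1,\qquad V(\theta_0)\le\mu_0.\tag{4.4}$$

For a comparison function $\tilde\phi$, put $J=\langle\nu\theta+\theta_s,\theta^2/\tilde\phi\rangle$. Then (4.3) becomes
$$J_s+\tfrac32\nu J\le2\big\langle(\nu\theta+\theta_s)^2,\theta/\tilde\phi\big\rangle+V(\tilde\phi).$$
On the translated intervals, $J$ tends in $L^2$ to the constant $\nu_0\langle\theta_0^3,1/\tilde\phi\rangle$. In the limit,
$$V(\tilde\phi)-\mu_0\langle\theta_0^3,1/\tilde\phi\rangle\ge0.\tag{4.5}$$
By approximation, (4.5) holds for every configuration $\tilde\phi\gtrsim\theta_0$. By (4.4), equality holds at $\tilde\phi=\theta_0$. Varying $\tilde\phi=\theta_0e^{\epsilon\zeta}$ gives (2.9), so $\theta_0$ is a profile with multiplier $\mu_0\le0$. Proposition 2.5(b) yields $\mu_0=\mu$, proving the claim.

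The upper and lower limits of $\nu$ are the same as those along integer values of $s$. If they differed, we could choose $\nu_0\ne\pm\nu_*$ strictly between them, and integers $s_n\to\infty$ with $\nu(s_n)\ge\nu_0>\nu(s_n+1)$. Both values would tend to $\nu_0$, contradicting the claim. So $\nu$ converges, and its limit is $\pm\nu_*$.

It follows that $H\to\mu$. Hence $\|\theta_s\|\to0$ and $V(\theta)\to\mu$. Proposition 2.5(c) now gives (1.6). ∎

### 4.3. Proof of Theorem 1.4

By the scaling $\phi\mapsto\sigma\phi(\sigma^{-3/2}t)$ we may assume that $\|\phi_0\|=1$. We may also assume that $\langle\phi_0,\phi_1\rangle=0$, since removing this component lowers the energy. Write $H_0<0$ for the resulting energy. The data with parameter $\lambda$ satisfy
$$\dot r(0)=\lambda,\qquad H(0)=H_0,\qquad E(0)=H_0+\tfrac12\lambda^2.$$

Consider a solution from Proposition 3.1 with $\lambda\ge0$. Suppose that $E\ge0$ on $[0,\tau)$, where $0<\tau\le T$ is finite. Then $\lambda\ge\lambda_0:=\sqrt{-2H_0}$, and (4.1) gives $r\dot r\ge\lambda_0$. So $r^2\ge1+2\lambda_0t$, and in particular $\tau<T$. By (4.2), $H$ is nonincreasing there, with values in $[\mu,H_0]$. Therefore
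$$E(t)-E(\tau^+)\le|\mu|\,(1+2\lambda_0t)^{-1/2},\qquad0\le t\le\tau.\tag{4.6}$$
For $\tau=0$ the same bound follows directly from $H\ge\mu$. Choose $\lambda_1>0$ so that $E(0)=|\mu|+2$. By (4.6), every such solution with $\lambda=\lambda_1$ is global and has $E\ge2$.

We now vary $\lambda$ in the approximate problem, whose solutions depend continuously on the data. Take approximating data that are affine in $\lambda\in[0,\lambda_1]$. For an integer $\tau\ge1$, the function
$$e_j(\lambda)=\min_{0\le t\le\tau}E^j(t)$$
is continuous. For large $j$ we have $e_j(0)<0$. We also have $e_j(\lambda_1)>0$, by Proposition 3.1 and the preceding paragraph. Choose $\lambda^j$ with $e_j(\lambda^j)=0$, and pass to a subsequence along which $\lambda^j$ and the solutions converge.

The limit has $E\ge0$ before time $\min\{\tau,T\}$, so $T>\tau$. By (3.1) it has $E(\tau^+)\le0$. Then (4.6), (3.1), and the a.e. convergence of the energies show that, for all large $j$ in the subsequence,
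$$0\le E^j(t)\le C(1+t)^{-1/2}\quad\text{on }[0,\tau],$$
with $C$ independent of $\tau$.

For each $\tau$ select one such approximate solution, with $j$ increasing in $\tau$. Pass to a subsequence on which the parameters converge, and apply Proposition 3.1 once more. The limit satisfies $0\le E\le C(1+t)^{-1/2}$. It is therefore global with $E_\infty=0$, and Theorem 1.3 gives (1.6). ∎

## Appendix

### Proof of Proposition 2.1

For smooth $\psi$, let $(\eta,q)$ be the pair with $\eta=\psi(v)$ and $q=0$ on $\{\xi=0\}$. The functions $A_\pm=\eta_v\pm\eta_\xi$ solve
$$(\partial_\xi\mp\partial_v)A_\pm=\tfrac\kappa2(A_\mp-A_\pm),\qquad A_\pm(v,0)=\psi'(v).\tag{A.1}$$
For $\xi\ge0$ this is a telegraph system (compare [13]), which preserves positivity and constants because $\kappa>0$. For $\xi\le0$ we use Grönwall's inequality and the integrability of $\kappa$. In both cases
$$|A_\pm(v,\xi)|\lesssim\sup_{|v'-v|\le|\xi|}|\psi'(v')|.\tag{A.2}$$

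We take $\psi(0)=0$ and $\psi'=(1+v^2)^{b/2}$, with $b<1$ to be chosen. Applying (A.2) to $\psi$ and to $\psi'$ shows that the pair is moderate. Fix $m\in(4+4/d,6)$, so that $m>5$. Let $\Sigma$ denote the left side of (2.2).

**Tension, $\xi\le0$.** Subtracting a constant from $\psi'$ in (A.2) and using its Hölder continuity gives $|\eta_\xi|\lesssim|\xi|^b$. Put $w=v+\xi$ and $z=v-\xi$. Since $\int_\xi^0\kappa|\xi'|^bd\xi'=o(Z^b)$ as $Z\to\infty$, integration of (A.1) gives
$$A_+=|w|^b+o(Z^b),\qquad A_-=|z|^b+o(Z^b).$$
Both $yc$ and $y\sqrt\beta$ equal $-\xi+o(Z)$, and $N=-\frac12\xi^2+o(Z^2)$. With $\Psi(x)=x|x|^b/(1+b)$, it follows that
$$\eta=\tfrac12\big(\Psi(w)+\Psi(z)\big)+o(Z^{1+b}),\qquad yq=-\tfrac\xi2\big(\Psi(w)-\Psi(z)\big)+o(Z^{2+b}),$$
$$yq_v=-\tfrac\xi2\big(|w|^b-|z|^b\big)+o(Z^{1+b}).$$
The terms $q$ and $vq_v$ are $O(Z^{1+b})$. Substitution yields
$$2\Sigma=|w|^b\,\Xi(w,z)+|z|^b\,\Xi(z,w)+o(Z^{2+b}),$$
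$$\Xi(w,z)=\frac{3(1-b)}{8(1+b)}w^2+\frac b{2(1+b)}wz+\frac38z^2.$$
For $0\le x\le1$ we have $x^b+x^2-x-x^{1+b}=(x^b-x)(1-x)\ge0$. By homogeneity,
$$|w|^bz^2+|z|^bw^2\ge(|w|^b+|z|^b)|wz|.$$
Since $\frac b{2(1+b)}<\frac38$, the mixed terms are absorbed. Hence $\Sigma\gtrsim Z^{2+b}$ for large $Z$, whatever $b\in(0,1)$ is. As $|g'|\lesssim Z$ here, (2.2) follows.

**Compression, $\xi\ge0$.** By positivity and finite propagation speed, there are symmetric random variables $X_\xi\in[-\xi,\xi]$, independent of $\psi$, with $\eta=\mathbb E\,\psi(v+X_\xi)$. Since $q=\int_0^\xi c\eta_v\,d\xi'$,
$$q=P\,\mathbb E\,\psi'(v+Y_\xi),$$
where $Y_\xi$ is the mixture of the $X_{\xi'}$ with weight $c(\xi')\,d\xi'/P$ on $[0,\xi]$. The identity $q_v=c\eta_\xi$ and (A.2), valid for all $\psi$, show that $Y_\xi$ has a density bounded by $Cc/P\lesssim1/\xi$.

The moments $m_k=\mathbb EX_\xi^k$ satisfy $(cm_k')'=k(k-1)c\,m_{k-2}$. By induction, $m_k/\xi^k$ converges as $\xi\to\infty$, and $m_2/\xi^2\to1/d$. So $X_\xi/\xi$ converges in law to a symmetric, nonzero variable $X$. Likewise $Y_\xi/\xi$ converges to $\Theta X$, where $\Theta$ is independent of $X$ and has density $d\,x^{d-1}$ on $[0,1]$. Put
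$$\mathcal A_b=\mathbb E|v+\xi X|^b,\qquad\mathcal B_b=\mathbb E|v+\xi\Theta X|^b .$$
The relation $\partial_\xi(\xi^d\mathcal B_b)=d\,\xi^{d-1}\mathcal A_b$ and homogeneity give
$$v\,\partial_v\mathcal B_b=(b+d)\mathcal B_b-d\mathcal A_b.\tag{A.3}$$

The leading part of $\Sigma$ is $\Sigma_1=mq-\frac12vq_v-4P\eta_v$. As $\xi\to\infty$, uniformly in $v$,
$$\frac{\Sigma_1}{P}=m\mathcal B_b-\tfrac12v\,\partial_v\mathcal B_b-4\mathcal A_b+o(Z^b).\tag{A.4}$$
It suffices to check this along sequences on which $(v,\xi)/Z$ converges. For $q/P$ and $\eta_v$, convergence in law is enough. For $vq_v/P=v\,\mathbb E\psi''(v+Y_\xi)$, use $|Y_\xi|\le\xi$ if $\xi/Z\to0$. Otherwise use the density bound and the local integrability of $|x|^{b-1}$.

For $b=1$, the function $\mathcal B_1$ is even, convex, and 1-Lipschitz in $v$, and $\mathcal B_1\ge|v|$. In particular $v\,\partial_v\mathcal B_1\ge0$. By (A.3), the main term in (A.4) equals
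$$\Big(m-4-\frac4d\Big)\mathcal B_1+\Big(\frac4d-\frac12\Big)v\,\partial_v\mathcal B_1 .$$
This is positive on the compact set $\{|v|+\xi=1,\ \xi\ge0\}$. By (A.3), the main term is jointly continuous in $(b,v,\xi)$. We fix $b<1$ so close to $1$ that it remains positive and $m<4+2b$. Then $\Sigma_1\gtrsim PZ^b$ for large $\xi$.

By symmetry, $\eta_v\ge\frac12|v|^b$ and $v\eta\ge0$. Hence $\frac12v^2\eta_v+\frac14v\eta\ge\frac14|v|^{2+b}$. We also have $q+|vq_v|\lesssim PZ^b$. For the second term, this follows from the formula for $q$ when $|v|\ge2\xi$, and from $q_v=c\eta_\xi$ otherwise. Since $g+yP\lesssim1+\xi^2$,
$$\Sigma\ge\Sigma_1+\tfrac14|v|^{2+b}-C(1+\xi^2)Z^b.$$
For large $\xi$, the last term is absorbed because $P\approx\xi^d$ and $d>2$. For bounded $\xi$, both it and $\Sigma_1$ are $O(Z^b)$. This proves (2.2). ∎

### Proof of Proposition 2.2

**Construction of the pairs.** Put $\mathcal V=\frac12\kappa_\xi+\frac14\kappa^2$, so that $|\mathcal V|\lesssim(1+|\xi|)^{-2}$. If $f''+2ikf'=\mathcal Vf$, then
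$$\eta=c^{-1/2}e^{ikw}f,\qquad q=c^{1/2}e^{ikw}\Big(f+\frac{f'-\kappa f/2}{ik}\Big),\qquad w=v+\xi,\tag{A.5}$$
is an entropy pair. For $\pm\operatorname{Im}k\ge0$ and $k\ne0$, define the Jost solutions
$$f_\pm(k,\xi)=1+\int_\xi^{\pm\infty}\frac{e^{2ik(\xi'-\xi)}-1}{2ik}\,\mathcal V(\xi')f_\pm(k,\xi')\,d\xi' .$$
They are holomorphic in the respective open half-planes. For $|k|\ge1$ we have $|f_\pm-1|\lesssim1/|k|$ and $|f_\pm'|\lesssim1$. By the Riemann–Lebesgue lemma, $f'_\pm\to0$ uniformly in $\xi$ as $k\to\pm\infty$.

For $|k|\le1$ we have $|f_\pm|+|f'_\pm|\lesssim|k|^{-n}$ for some integer $n$. Indeed, $|k|^{-1}\int_{|\xi|>1/|k|}|\mathcal V|\,d\xi\lesssim1$, so Grönwall's inequality for the integral equation loses only a constant in the two outer regions. In between, the quantity $|f|+(1+|\xi|)|f'|$ has logarithmic derivative $O((1+|\xi|)^{-1})$.

Let $\mathcal D$ be the space of $(n+1)$-st derivatives of real functions in $C_c^\infty(\mathbb R)$. For $F=\int\hat Fe^{ikx}dk\in\mathcal D$, integrate (A.5) against $\hat F(k)\,dk$ with $f=f_\pm$. This gives real pairs $(\eta_F^\pm,q_F^\pm)$ satisfying (2.3). Closing the contour shows that the $+$ pair vanishes for $w>\max\operatorname{supp}F$, and the $-$ pair vanishes for $w<\min\operatorname{supp}F$.

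Let $\mathcal F$ consist of these pairs for a countable dense set of $F$, together with their reflections $(\eta(-v,\xi),-q(-v,\xi))$. By continuity, (2.4) extends to all $F\in\mathcal D$.

Replace $F$ by $F((\cdot-\omega)/\delta)$, and put $x=(w-\omega)/\delta$. Let $F^{(-1)}$ be the compactly supported primitive of $F$. The bounds on $f_\pm$ give, uniformly as $\delta\to0$,
$$c^{1/2}\eta^\pm=F(x)+O(\delta),\qquad c^{-1/2}q^\pm-c^{1/2}\eta^\pm=-\tfrac12\delta\kappa F^{(-1)}(x)+o(\delta).\tag{A.6}$$

**The support is finite.** Write $\mathbf p_F^\pm=(\overline{\eta_F^\pm},\overline{q_F^\pm})$. By (2.4), pairs with disjoint supports have parallel averages. Define
$$\omega_+=\inf\{\max\operatorname{supp}F:\mathbf p_F^+\ne0\},\qquad\omega_-=\sup\{\min\operatorname{supp}F:\mathbf p_F^-\ne0\}.$$
Let $F_1,F_2$ be supported in a compact interval $I$ that contains neither $\omega_+$ nor $\omega_-$. We claim that $\det(\mathbf p_{F_1}^+,\mathbf p_{F_2}^-)=0$. If $I$ lies below $\omega_+$ or above $\omega_-$, one of the vectors vanishes. Otherwise there are $F_3$ supported to the left of $I$ and $F_4$ supported to its right, with $\mathbf p^+_{F_3}$ and $\mathbf p^-_{F_4}$ nonzero. Then
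$$\mathbf p_{F_1}^+\parallel\mathbf p_{F_4}^-\parallel\mathbf p_{F_3}^+\parallel\mathbf p_{F_2}^-,$$
which proves the claim.

Fix a nonzero $F\in\mathcal D$ supported in $[-1,1]$, and let $F_1,F_2$ be the rescalings of $F'$ and $F$. The function $\eta^+_{F_1}q^-_{F_2}-\eta^-_{F_2}q^+_{F_1}$ vanishes for $|x|>1$. By (A.6), it equals
$$\tfrac12\delta\kappa\,\big(F^2-F'F^{(-1)}\big)(x)+o(\delta).$$
Its average is zero whenever $|\omega-\omega_\pm|>\delta$. Multiply by $\delta^{-2}\vartheta(\omega)$, where $\vartheta\in C_c(\mathbb R\setminus\{\omega_\pm\})$. Integrating in $\omega$ and letting $\delta\to0$ gives
$$\overline{\kappa\,\vartheta(w)}\int F^2dx=0.$$
Since $\kappa>0$, the variable $v+\xi$ takes at most two values on the support. The reflected pairs give the same conclusion for $v-\xi$.

**The support is one point.** Suppose that $w$ takes two values $\omega_1\ne\omega_2$. Rescale about $\omega_i$ a function $F$ with $F(0)=1$. On the finite support, the pairs converge to $(c^{-1/2},c^{1/2})\mathbf 1_{\{w=\omega_i\}}$, whose average $\mathbf p_i$ is nonzero.

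Next rescale about $\omega_1$ a function $F$ with $F(0)=0$ and $F^{(-1)}(0)=1$. Choose the sign so that the pair vanishes on $\{w=\omega_2\}$, and divide by $\delta$. By (A.6), a subsequence converges on the support to a pair satisfying $c^{-1/2}q-c^{1/2}\eta=-\kappa/2$ on $\{w=\omega_1\}$. Call its average $\mathbf p_3$.

Relation (2.4) passes to these limits. It shows that $\mathbf p_1$ and $\mathbf p_3$ are both parallel to $\mathbf p_2\ne0$, while
$$\det(\mathbf p_1,\mathbf p_3)=-\tfrac12\,\overline{\kappa\,\mathbf 1_{\{w=\omega_1\}}}\ne0.$$
This is a contradiction. So $v+\xi$ is constant on the support, and by reflection so is $v-\xi$. ∎
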